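\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{rem}{Remark}[subsection]
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ha}{\hat{\mathfrak{a}}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Gl}{\Gamma_{\mathrm{loc}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Green's Formula and the Hamiltonian]{A Weighted Green Formula and the
Hamiltonian of a Quantum Stochastic Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of von Waldenfels' characterization of the Hamiltonian of the
Hudson--Parthasarathy equation. It rests on one integration by parts, with a weight that
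counts the particles on either side of the origin. No quantum stochastic calculus is used.
The unitarity of the solution and the group law come out of the same argument.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

We give a short proof of the theorem of von Waldenfels \cite[Theorem 5.4.1]{vW} on the
Hamiltonian of the quantum stochastic differential equation
\begin{equation}\label{qsde}
\frac{d}{dt}U_t=A_1a_t^+U_t+A_0a_t^+U_ta_t+A_{-1}U_ta_t+BU_t,\qquad U_0=1.
\end{equation}
The coefficients are bounded operators on a Hilbert space $\fk$, and ${}^+$ denotes the
adjoint. Throughout the paper they satisfy the conditions of Hudson and Parthasarathy
\cite{HP}:
\begin{equation}\label{unit}
\Upsilon=1+A_0\text{ is unitary},\quad A_1=-\Upsilon A_{-1}^+,\quad B+B^+=-A_1^+A_1.
\end{equation}
With $\Theta(t)$ the time shift, the operators $W(t)=\Theta(t)U_t$ and $W(-t)=W(t)^+$,
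$t\ge0$, form a unitary group $e^{-itH}$. The theorem describes $H$ through the singular
expression
\begin{equation}\label{Hhat}
\hat H=i\hat\partial+M_1\ha^++M_0\ha^+\ha+M_{-1}\ha+G,
\end{equation}
whose coefficients are tied to those of \eqref{qsde} by
\begin{equation}\label{coef}
\begin{aligned}
A_1&=\frac1{i-M_0/2}M_1,& A_0&=\frac{M_0}{i-M_0/2},\\
A_{-1}&=M_{-1}\frac1{i-M_0/2},\qquad& B&=-iG-\frac i2M_{-1}\frac1{i-M_0/2}M_1 .
\end{aligned}
\end{equation}
The expression $\hat H$ maps an explicit space $D$ of functions to measures. Restricted to
those functions whose image has no singular part, it has the closure $H$. The full statement
is Theorem \ref{main}.

The question of finding $H$ is due to Accardi \cite{Acc}. Chebotarev \cite{Ch} answered it
for commuting coefficients by a boundary value problem, which in our notation reads
\begin{equation}\label{bvp}
-iHf=Lf=\partial^cf+A_{-1}\fa_+f+Bf,\qquad \fa_-f=\Upsilon\fa_+f+A_1f .
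\end{equation}
Here $\partial^c$ is the derivative along the shift and $\fa_\pm$ annihilates a particle at
$\pm0$. Gregoratti \cite{Gr}, starting from the unitary solution of \cite{HP}, proved
essential selfadjointness for all bounded coefficients and any multiplicity.
Quezada-Batalla and Gonz\'alez-Gaxiola \cite{QG} studied unbounded coefficients. The
symmetric form \eqref{Hhat} appears in Gough \cite{Go} and in von Waldenfels \cite{vW}; see
also the book \cite{vWb}. The proof in \cite{vW} passes through Wick's theorem, an It\^o
theorem, the cocycle property, unitarity and the invariance of the domains of powers of the
number operator, and then turns to the resolvent.

We start with the resolvent and need none of those five steps. The Laplace transform of
$\Theta(t)U_tg$ exists for each particle number separately, by a crude bound, and it solves
the resolvent equation for \eqref{bvp}. The only real difficulty is to sum over the particle
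number. Let $N_-$ and $N_+$ count the particles to the left and to the right of $0$, and let
$w=w(N_-,N_+)$ be a weight. Write $w_\pm$ for the same weight with $N_\pm$ raised by one.
The fundamental theorem of calculus, applied along the shift, gives
\[
2\re\int w\,(f,Lf)=\int(w_--w)\,|\fa_-f|^2-\int(w_+-w)\,|\fa_+f|^2 .
\]
For $w=1$ this says that $iL$ is symmetric. For $w=2^{N_+}(1+\epsilon)^{N_-}$ it bounds an
exponential moment of the particle number in the Laplace transform, which therefore lies in
$D$. Essential selfadjointness follows, and with it the unitarity of $U_t$ and the group law
of $W(t)$.

Several ingredients are borrowed. The proof of symmetry by integration by parts is
Chebotarev's \cite[\S4]{Ch}. The two Laplace transforms of subsection \ref{sslap} and the
relations between them are those of \cite[5.3]{vW}, and the algebra of Lemma \ref{alg} is in
\cite{Go,vW}. Fock space over finite sets and kernel solutions go back to Guichardet
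\cite{Gu} and Maassen \cite{Ma}, and time reversal of cocycles to Journ\'e \cite{Jo}.
Weighted energy identities are classical for first order systems \cite{Fr}. Our contribution
is the weight in $N_-$ and $N_+$, and the shorter order of argument that it permits.

All of these ingredients are proved below in the form needed. Beyond integration theory and
the spectral theorem we use two textbook facts. The Laplace transform is injective on
continuous functions of polynomial growth. A densely defined symmetric operator $S$ is
essentially selfadjoint if $S\pm i$ have dense ranges \cite[VIII.2]{RS}.

\section{Calculus along the Shift}

\subsection{Notations}

Let $\fk$ be a separable Hilbert space with norm $|\cdot|$ and scalar product
$(\cdot,\cdot)$. Let $\mathfrak R$ be the disjoint union of the spaces $\R^n$, $n\ge0$, and
let $d\omega$ be the measure equal to $dt_1\cdots dt_n/n!$ on $\R^n$. We regard a symmetric
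function on $\mathfrak R$ as a function of a finite set $\omega\subset\R$. The numbers of
points, of negative points and of positive points of $\omega$ are $N$, $N_-$ and $N_+$.

The set $\{N=n\}$ is the $n$-th \emph{sector}, and $\|f\|_{(n)}$ is the $L^2$-norm of $f$ on
it. Let $\Gl$ be the space of symmetric measurable functions $f:\mathfrak R\to\fk$ with
$\|f\|_{(n)}<\infty$ for all $n$, modulo null functions. Put
\[
\Gamma_k=\Big\{f\in\Gl:\sum_n(n+1)^k\|f\|_{(n)}^2<\infty\Big\}.
\]
The Fock space is $\Gamma=\Gamma_0$, with scalar product $\langle\cdot,\cdot\rangle$. Its
dense subspace $\K$ consists of the symmetric continuous functions of compact support on
$\mathfrak R$. Each of them vanishes outside finitely many sectors.

We write $\omega\cup p$ and $\omega\setminus p$ for adding and removing a point, and
$\omega+t$ for the \emph{translate} of $\omega$ by $t$. For $g\in\K$ and $p\in\omega$ put
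\begin{gather*}
(\Theta(t)f)(\omega)=f(\omega+t),\qquad (a_tg)(\omega)=g(\omega\cup t),\\
\omega_p=(\omega\setminus p)-p .
\end{gather*}
Thus $\omega_p$ is the position of the other points at the moment when $p$ has been shifted
to the origin. For $F$ nonnegative or integrable,
\begin{equation}\label{si}
\int\sum_{p\in\omega}F(p,\omega\setminus p)\,d\omega=\iint F(t,\omega)\,dt\,d\omega
=\int\sum_{p\in\omega}F(p,\omega_p)\,d\omega .
\end{equation}
The first equality holds because on $\R^n$ the $n$ summands have the same integral. The
second follows from the first, applied to $F(t,\omega-t)$, and from translation invariance.

\subsection{Regular Functions and the Space $D$}

\begin{defi}
A function $f\in\Gl$ is \emph{regular} if there are $\partial^cf$, $\fa_+f$, $\fa_-f$ in
$\Gl$ such that, for a suitable representative of $f$ and almost every $\omega$, the function
$s\mapsto f(\omega+s)$
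\begin{enumerate}
\item is locally absolutely continuous away from the points $-p$, $p\in\omega$, with
derivative $(\partial^cf)(\omega+s)$;
\item has the limits $(\fa_\pm f)(\omega_p)$ as $s\to-p\pm0$, for each $p\in\omega$.
\end{enumerate}
\end{defi}

By Fubini's theorem and \eqref{si}, the class of $f$ determines $\partial^cf$ and
$\fa_\pm f$ almost everywhere.

\begin{lem}\label{ode}
Let $\Lambda\in B(\fk)$ and $\mu>0$ satisfy $\|e^{-t\Lambda}\|\le e^{-\mu t}$ for $t\ge0$.
For $f_0,f_1\in\Gl$ there is exactly one regular $f$ with
\begin{equation}\label{odeq}
\Lambda f-\partial^cf=f_0,\qquad \fa_-f-\fa_+f=f_1,
\end{equation}
namely
\begin{equation}\label{Z}
f(\omega)=\int_0^\infty e^{-t\Lambda}f_0(\omega+t)\,dt
+\sum_{p\in\omega,\,p<0}e^{p\Lambda}f_1(\omega_p).
\end{equation}
For this representative $(\fa_+f)(\omega)=f(\omega\cup0)$. Moreover, with
$\|f_1\|_{(-1)}=0$,
\begin{equation}\label{bounds}
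\begin{aligned}
\|f\|_{(n)}&\le\tfrac1\mu\|f_0\|_{(n)}+\sqrt{\tfrac n{2\mu}}\,\|f_1\|_{(n-1)},\\
\|\fa_+f\|_{(n)}&\le\sqrt{\tfrac{n+1}{2\mu}}\,\|f_0\|_{(n+1)}+n\,\|f_1\|_{(n)} .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Define $f$ by \eqref{Z}. Minkowski's inequality for the integral, and Cauchy--Schwarz with
\eqref{si} for the sum, give absolute convergence almost everywhere and the first bound. Next,
\begin{equation}\label{trace}
f(\omega\cup0)=\int_0^\infty e^{-t\Lambda}f_0\big((\omega+t)\cup t\big)\,dt
+\sum_{p\in\omega,\,p<0}e^{p\Lambda}f_1\big(\omega_p\cup(-p)\big).
\end{equation}
By Cauchy--Schwarz and \eqref{si}, the squared norms of these two terms on the $n$-th sector
are at most
\begin{align*}
\frac1{2\mu}\iint_{N(\omega)=n}|f_0(\omega\cup t)|^2\,dt\,d\omega
&=\frac{n+1}{2\mu}\|f_0\|_{(n+1)}^2,\\
n\iint_{N(\omega)=n-1}|f_1(\omega\cup t)|^2\,dt\,d\omega&=n^2\|f_1\|_{(n)}^2 .
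\end{align*}
So $f(\cdot\cup0)$ obeys the second bound. For almost every $\omega$ and all $s$,
\[
f(\omega+s)=\int_s^\infty e^{(s-t)\Lambda}f_0(\omega+t)\,dt
+\sum_{p\in\omega,\,s<-p}e^{(s+p)\Lambda}f_1(\omega_p).
\]
This function of $s$ has the derivative $(\Lambda f-f_0)(\omega+s)$ away from the points
$-p$. At $-p$ it is right continuous with value $f(\omega_p\cup0)$, and its left limit is
$f(\omega_p\cup0)+f_1(\omega_p)$. Hence $f$ is regular, $\fa_+f=f(\cdot\cup0)$, and
\eqref{odeq} holds.

The difference $h$ of two solutions has no jumps and satisfies $\partial^ch=\Lambda h$.
Therefore $h=e^{-\Lambda}\Theta(1)h$, so $\|h\|_{(n)}\le e^{-\mu}\|h\|_{(n)}$ and $h=0$.
\end{proof}

Let $Z=\int_0^\infty e^{-t}\Theta(t)\,dt$ and
$(\fa^+f_1)(\omega)=\sum_{p\in\omega}\delta(p)f_1(\omega\setminus p)$. In $Z\fa^+f_1$ the
factor $\delta(p+t)$ sets $t=-p$. So $Z(f_0+\fa^+f_1)$ is the function \eqref{Z} with
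$\Lambda=1$.

\begin{defi}
As in \cite{vW}, put $D=\{Z(f_0+\fa^+f_1):f_0\in\Gamma_1,\ f_1\in\Gamma_2\}$.
\end{defi}

By \eqref{bounds}, $f\in D$ implies $f\in\Gamma_1$ and $\fa_\pm f\in\Gamma$. Lemma \ref{ode}
thus gives
\begin{equation}\label{D}
D=\{f\text{ regular}:\ f,\,\partial^cf\in\Gamma_1,\ \ \fa_-f-\fa_+f\in\Gamma_2\}.
\end{equation}

\subsection{Green's Formula}

A \emph{weight} is a nonnegative function $w=w(N_-,N_+)$ on $\mathfrak R$. We put
\[
w_-=w(N_-+1,N_+),\qquad w_+=w(N_-,N_++1).
\]

\begin{lem}\label{green}
For regular $f$, any weight $w$ and any $n\ge0$,
\[
2\re\int_{N=n}w\,(f,\partial^cf)\,d\omega
=\int_{N=n-1}\big(w_-|\fa_-f|^2-w_+|\fa_+f|^2\big)\,d\omega .
\]
\end{lem}

\begin{proof}
Put $\phi=w|f|^2$. For almost every $\omega$, the fundamental theorem of calculus for
$s\mapsto\phi(\omega+s)$ gives
\begin{multline*}
\phi(\omega+1)-\phi(\omega)=\int_0^1\big(2w\re(f,\partial^cf)\big)(\omega+s)\,ds\\
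+\sum_{p\in\omega,\,-1<p<0}\big(w_+|\fa_+f|^2-w_-|\fa_-f|^2\big)(\omega_p).
\end{multline*}
Integrate over the $n$-th sector. By translation invariance the left side gives $0$ and the
integral over $s$ drops out. Apply \eqref{si} to the sum.
\end{proof}

\section{The Differential Equation and its Boundary Value Problem}

\subsection{The Kernel Solution}

We define $U_t$ by the same explicit formula as \cite{vW}, where it is called $U_0^t$. Let
$\sigma,\tau,\upsilon$ be disjoint finite sets with union $\{s_1<\dots<s_k\}$. Put
$i_j=1,0,-1$ according as $s_j$ lies in $\sigma,\tau,\upsilon$. If all $s_j$ lie in $]0,t[$,
let
\[
u_t(\sigma,\tau,\upsilon)=e^{(t-s_k)B}A_{i_k}e^{(s_k-s_{k-1})B}\cdots A_{i_1}e^{s_1B},
\]
which means $e^{tB}$ for $k=0$. Otherwise let $u_t=0$. For $g\in\K$, $t\ge0$ and
\emph{every} finite set $\omega$ put
\begin{equation}\label{U}
(U_tg)(\omega)=\sum_{\substack{\sigma,\tau\subset\omega\\ \sigma\cap\tau=\emptyset}}
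\int u_t(\sigma,\tau,\upsilon)\,g\big((\omega\setminus\sigma)\cup\upsilon\big)\,d\upsilon .
\end{equation}
We do not assume that $U_tg$ lies in $\Gamma$. Note that $\|e^{tB}\|\le1$ for $t\ge0$, since
$B+B^+\le0$.

\begin{lem}\label{kernel}
Let $g\in\K$ vanish for $N>m$.
\begin{enumerate}
\item[(a)] The functions $\Theta(t)U_tg$ and $\Theta(t)U_ta_tg$ vanish for $N_+>m$. On each
sector they are bounded uniformly in $t$, and their norms $\|\cdot\|_{(n)}$ grow at most
polynomially in $t$.
\item[(b)] $(U_tg)(\omega\cup t)=(U_ta_tg)(\omega)$ for $t\notin\omega$.
\item[(c)] For every $\omega$,
\begin{multline}\label{duh}
(U_tg)(\omega)=e^{tB}g(\omega)+\int_0^te^{(t-r)B}A_{-1}(U_ra_rg)(\omega)\,dr\\
+\sum_{r\in\omega,\,0<r<t}e^{(t-r)B}\big(A_1U_rg+A_0U_ra_rg\big)(\omega\setminus r).
\end{multline}
\item[(d)] The map $t\mapsto\Theta(t)U_tg$ is continuous in each norm $\|\cdot\|_{(n)}$.
\end{enumerate}
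\end{lem}

\begin{proof}
Let $g$ vanish unless $\omega\subset[-b,b]$, and let $C=\max\|A_i\|$. By \eqref{U},
\[
|(U_tg)(\omega)|\le(1+2C)^{N(\omega)}e^{2bC}\sup|g|\;\1\{\omega\subset[-b,b+t]\},
\]
and $U_ta_tg$ has the same bound. In a nonzero term of \eqref{U}, points of $\omega$ outside
$]0,t[$ occur only as arguments of $g$. This proves (a) and (b).

For (c), separate the term $k=0$ in \eqref{U}, and sort the other terms according as the last
point $r=s_k$ lies in $\upsilon$, $\sigma$ or $\tau$. By (c), $t\mapsto(U_tg)(\omega)$ is
continuous at each $t\notin\omega$. Dominated convergence and the strong continuity of
$\Theta$ give (d).
\end{proof}

Equation \eqref{duh} is \eqref{qsde} after variation of constants. It determines $U_t$, by
induction on $m+N(\omega)$.

\subsection{The Balance Equation}

\begin{defi}
For regular $f$ put $Lf=\partial^cf+A_{-1}\fa_+f+Bf$. Let $D_L$ be the space of those
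$f\in D$ which satisfy the boundary condition
\begin{equation}\label{bc}
\fa_-f=\Upsilon\fa_+f+A_1f .
\end{equation}
As an operator in $\Gamma$, $L$ has the domain $D_L$.
\end{defi}

\begin{prop}\label{balance}
Let $f$ be regular and satisfy \eqref{bc}. Assume either that $f\in D$ and $w=1$, or that
$f$ and $\fa_\pm f$ vanish for large $N_+$ and the weight $w$ vanishes for large $N_-$. Then
\begin{equation}\label{bal}
2\re\int w\,(f,Lf)=\int(w_--w)\,|\fa_-f|^2-\int(w_+-w)\,|\fa_+f|^2 .
\end{equation}
In particular $\re\langle f,Lf\rangle=0$ on $D_L$, so $iL$ is symmetric.
\end{prop}

\begin{proof}
By \eqref{unit} we have $A_{-1}=-A_1^+\Upsilon$ and $B+B^+=-A_1^+A_1$. Squaring \eqref{bc}
therefore gives, pointwise,
\[
2\re(f,A_{-1}\fa_+f+Bf)=|\fa_+f|^2-|\fa_-f|^2 .
\]
Multiply by $w$, integrate, and add Lemma \ref{green} summed over $n$. In the first case the
sums converge absolutely, since $f,\partial^cf,\fa_\pm f\in\Gamma$. In the second case only
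finitely many sectors contribute.
\end{proof}

\subsection{The Laplace Transform of the Solution}\label{sslap}

\begin{prop}\label{lap}
Let $g\in\K$ and $\mu=\re\lambda>0$. Then
\[
f_\lambda=\int_0^\infty e^{-\lambda t}\,\Theta(t)U_tg\,dt
\]
belongs to $D_L$, and $(\lambda-L)f_\lambda=g$.
\end{prop}

\begin{proof}
Write $f=f_\lambda$ and put $x=\int_0^\infty e^{-\lambda t}\Theta(t)U_ta_tg\,dt$. By Lemma
\ref{kernel}(a), both integrals converge at every $\omega$ and define elements of $\Gl$ that
vanish for large $N_+$. By Lemma \ref{kernel}(b),
\begin{equation}\label{x}
f(\omega\cup0)=x(\omega)\qquad\text{for }0\notin\omega .
\end{equation}

\emph{The equation.} In \eqref{duh} replace $\omega$ by $\omega+t$, multiply by
$e^{-\lambda t}$ and integrate over $t>0$. In the double integral take $r$ and $t-r$ as
variables. In the sum we have $r=p+t$ with $p\in\omega$, $p<0$, and
$(\omega+t)\setminus r=\omega_p+r$; take $r>0$ as the variable. With $\Lambda=\lambda-B$ we
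obtain, for every $\omega$,
\[
f(\omega)=\int_0^\infty e^{-t\Lambda}(g+A_{-1}x)(\omega+t)\,dt
+\sum_{p\in\omega,\,p<0}e^{p\Lambda}(A_1f+A_0x)(\omega_p).
\]
This is \eqref{Z}. By Lemma \ref{ode} and \eqref{x}, $f$ is regular and
\begin{equation}\label{three}
\fa_+f=x,\qquad \fa_-f=\Upsilon x+A_1f,\qquad \partial^cf=(\lambda-B)f-A_{-1}x-g .
\end{equation}
So \eqref{bc} holds and $Lf=\lambda f-g$.

\emph{The estimate.} Choose $0<\epsilon\le\frac14$ with $4\epsilon\|A_1\|^2\le\mu$. For an
integer $K$ put
\[
w=2^{N_+}(1+\epsilon)^{N_-}\,\1\{N_-\le K\},\qquad \|h\|_w^2=\int w\,|h|^2 .
\]
Then $w_+-w=w$ and $w_--w\le\epsilon w$. Hence \eqref{bal} gives
\begin{align*}
2\mu\|f\|_w^2+\|x\|_w^2&\le2\|f\|_w\|g\|_w+\epsilon\|\Upsilon x+A_1f\|_w^2\\
&\le\mu\|f\|_w^2+\tfrac1\mu\|g\|_w^2+\tfrac12\|x\|_w^2+\tfrac\mu2\|f\|_w^2 .
\end{align*}
All terms are finite, as only finitely many sectors contribute. Thus
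$\mu\|f\|_w^2+\|x\|_w^2\le\frac2\mu\|g\|_w^2$, and $K\to\infty$ yields
\[
\int(1+\epsilon)^N\big(\mu|f|^2+|x|^2\big)\,d\omega\le\frac2\mu\int2^N|g|^2\,d\omega<\infty .
\]
So $f$ and $x$ lie in every $\Gamma_k$. By \eqref{three} and \eqref{D}, $f\in D$.
\end{proof}

\section{The Hamiltonian}

\subsection{The Group $W(t)$}

\begin{thm}\label{group}
The space $D_L$ is dense in $\Gamma$, and $iL$ is essentially selfadjoint. Let $H$ be its
closure and $R(z)=(z-H)^{-1}$. Then $R(z)\K\subset D_L$ for $\im z\ne0$, each $U_t$ extends to
a unitary operator on $\Gamma$, and $W(t)=e^{-itH}$ for all $t\in\R$.
\end{thm}

\begin{proof}
\emph{Density.} Let $g\in\K$ and $\lambda>0$. By Propositions \ref{balance} and \ref{lap},
$\lambda\|f_\lambda\|^2=\re\langle f_\lambda,g\rangle$, so
$\|\lambda f_\lambda\|\le\|g\|$. By Lemma \ref{kernel}(a) and (d), $\lambda f_\lambda\to g$
on each sector as $\lambda\to\infty$. Hence $\lambda f_\lambda\to g$ weakly in $\Gamma$, and
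the subspace $D_L$ is dense.

\emph{Ranges.} We know that $(\lambda-L)D_L\supset\K$ for $\re\lambda>0$. For the other half
plane use the reflection $(Jf)(\omega)=f(-\omega)$. It satisfies
$\partial^cJ=-J\partial^c$ and $\fa_\pm J=J\fa_\mp$, and it preserves $\K$ and, by \eqref{D},
also $D$. The coefficients $(A_{-1}^+,A_0^+,A_1^+,B^+)$, taken in place of
$(A_1,A_0,A_{-1},B)$, again satisfy \eqref{unit}. Call their operator $L^\sharp$. Their
boundary condition for $Jf$ reads
\[
\fa_+f=\Upsilon^+\fa_-f+A_{-1}^+f=\Upsilon^+(\fa_-f-A_1f),
\]
which is \eqref{bc}. Under this condition
\[
JL^\sharp Jf=-\partial^cf+A_1^+(\Upsilon\fa_+f+A_1f)+B^+f=-Lf .
\]
Proposition \ref{lap} for $L^\sharp$ now gives $(\lambda+L)D_L\supset\K$ for $\re\lambda>0$.
So $(z-iL)D_L\supset\K$ for all nonreal $z$. Since $iL$ is symmetric and densely defined, it
is essentially selfadjoint, and $R(z)\K\subset D_L$.

\emph{Identification.} For $g\in\K$ and $\re\lambda>0$ we have, on each sector,
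\[
\int_0^\infty e^{-\lambda t}\Theta(t)U_tg\,dt=(\lambda+iH)^{-1}g
=\int_0^\infty e^{-\lambda t}e^{-itH}g\,dt .
\]
By injectivity of the Laplace transform, $\Theta(t)U_tg=e^{-itH}g$ for $t\ge0$. So $U_t$ is
the restriction of the unitary operator $\Theta(-t)e^{-itH}$, and
$W(-t)=W(t)^+=e^{itH}$.
\end{proof}

\subsection{The Operators $\ha$, $\ha^+$ and $\hat\partial$}

Replace the origin of $\R$ by two points $\pm0$, and let $\mathfrak R_0$ be the resulting
version of $\mathfrak R$. Let $\hat\varepsilon_0$ be the measure with mass $\frac12$ at each
of these points. We identify a function with the measure of which it is the density. For
$h\in\Gamma$ let $\ha^+h$ be the measure on $\mathfrak R_0$ given on the $n$-th sector by
\[
\sum_{j=1}^n\hat\varepsilon_0(dt_j)\,h\big((t_l)_{l\ne j}\big)\prod_{l\ne j}dt_l .
\]
It is singular with respect to Lebesgue measure, and it vanishes only for $h=0$. For $f\in D$
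put
\begin{equation}\label{dhat}
\ha f=\tfrac12(\fa_+f+\fa_-f),\qquad \hat\partial f=\partial^cf+\ha^+(\fa_+f-\fa_-f).
\end{equation}
The pairing of $v\in D$ with $\ha^+h$ is $\langle\ha v,h\rangle$.

\begin{rem}
In \cite{vW} the operators $\fa_\pm$ and $\hat\partial$ are introduced by limits. We check
that these give the same operators. Let $f=Z(f_0+\fa^+f_1)\in D$.

First, $f(\cdot\cup s)\to\fa_\pm f$ in $\Gamma$ as $s\to\pm0$. Indeed, $f(\omega\cup s)$
arises from \eqref{trace}, with $\Lambda=1$, by translating the adjoined points $t$ and $-p$
by $s$ and, if $s<0$, adding the term $e^sf_1(\omega-s)$. The claim follows from the
estimates after \eqref{trace} and the continuity of translations in $L^2$.

Second, let $\varphi$ run through a sequence of real even test functions with integral $1$,
bounded $L^1$-norms and supports shrinking to $0$. Then $-\int\varphi'(s)\Theta(s)f\,ds$
tends to $\hat\partial f$ when paired with any $v\in D$. Indeed, integration by parts gives
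\[
-\int\varphi'(s)f(\omega+s)\,ds=\int\varphi(s)(\partial^cf)(\omega+s)\,ds
-\sum_{p\in\omega}\varphi(p)f_1(\omega_p).
\]
The first term on the right tends to $\partial^cf$ in $\Gamma$. By \eqref{si}, the scalar
product of $v$ with the sum is
$\int\varphi(t)\langle\Theta(t)(v(\cdot\cup t)),f_1\rangle\,dt$. By the first part this tends
to $\langle\ha v,f_1\rangle$.
\end{rem}

\subsection{Characterization of the Hamiltonian}

\begin{defi}\label{ansatz}
Let $M_0,M_{\pm1},G\in B(\fk)$ satisfy $M_0^+=M_0$, $M_1^+=M_{-1}$ and $G^+=G$. Formula
\eqref{Hhat} defines a map $\hat H$ from $D$ to the measures on $\mathfrak R_0$. Let $D_0$ be
the space of those $f\in D$ for which $\hat Hf\in\Gamma$, and let $H_0$ be the restriction of
$\hat H$ to $D_0$.
\end{defi}

\begin{lem}\label{alg}
The coefficients given by \eqref{coef} satisfy \eqref{unit}, with
$\Upsilon=(i+M_0/2)(i-M_0/2)^{-1}$. For these coefficients $D_0=D_L$ and $H_0=iL$.
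\end{lem}

\begin{proof}
Put $T=(i-M_0/2)^{-1}$. Then $\Upsilon=1+TM_0=(i+M_0/2)T$ is a Cayley transform, hence
unitary. The identities $\Upsilon T^+=-T$ and $T-T^+=-2iT^+T$ give the other two conditions
in \eqref{unit}.

For $f\in D$ write $x=\fa_+f$ and $f_1=\fa_-f-\fa_+f$, so that $\ha f=x+f_1/2$. By
\eqref{dhat},
\begin{align*}
\hat Hf={}&i\partial^cf+M_{-1}(x+f_1/2)+Gf\\
&+\ha^+\big(M_1f+M_0x-(i-M_0/2)f_1\big).
\end{align*}
The first line lies in $\Gamma$. The second is singular, and it vanishes if and only if
$f_1=A_1f+A_0x$, which is \eqref{bc}. So $D_0=D_L$. Since $1+A_0/2=iT$, on this space
\[
\hat Hf=i\partial^cf+iM_{-1}Tx+\big(G+\tfrac12M_{-1}TM_1\big)f=iLf . \qedhere
\]
\end{proof}

\begin{thm}[von Waldenfels]\label{main}
Let $A_1,A_0,A_{-1},B$ satisfy \eqref{unit}. Let $H$ be the Hamiltonian of $W(t)$, with
domain $D_H$ and resolvent $R(z)=(z-H)^{-1}$. Let $\hat H$ be as in Definition \ref{ansatz},
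and fix $z$ with $\im z\ne0$. Then $R(z)\K\subset D$, and the equation
\begin{equation}\label{res}
\hat HR(z)g=-g+zR(z)g\qquad\text{for all }g\in\K
\end{equation}
holds if and only if \eqref{coef} holds. In that case
\[
\Upsilon=\frac{i+M_0/2}{i-M_0/2},\qquad R(z)\K\subset D_0\subset D_H,
\]
the space $D_0$ is dense in $\Gamma$, the operator $H$ agrees with $H_0$ on $D_0$, and $H$ is
the closure of $H_0$.
\end{thm}

\begin{proof}
By Theorem \ref{group}, $H$ is the closure of $iL$ and $R(z)\K\subset D_L\subset D$. If
\eqref{coef} holds, then $H_0=iL$ by Lemma \ref{alg}. This gives \eqref{res} and all the
remaining assertions.

Conversely, assume \eqref{res}. Its right side lies in $\Gamma$, so $R(z)\K\subset D_0$ and
$(z-H_0)R(z)g=g$ for $g\in\K$. Let $A_i',B'$ be the right sides of \eqref{coef}, and let
$U_t'$ and $H'$ be their solution and Hamiltonian. By Lemma \ref{alg} and Theorem
\ref{group}, $H'$ extends $H_0$. Hence $(z-H')^{-1}=R(z)$ on the dense space $\K$. Therefore
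$H'=H$ and $U_t'=U_t$.

Finally, the solution determines its coefficients. For $g\in\K$ and $t\downarrow0$, formula
\eqref{U} gives
\begin{align*}
(U_tg)(\emptyset)&=g(\emptyset)+t\big(Bg(\emptyset)+A_{-1}g(\{0\})\big)+o(t),\\
(U_tg)(\{r\})&=A_1g(\emptyset)+(1+A_0)g(\{0\})+o(1),
\end{align*}
the second uniformly in $0<r<t$. The vectors $g(\emptyset)$ and $g(\{0\})$ can be chosen
freely in $\fk$. So $A_i=A_i'$ and $B=B'$, which is \eqref{coef}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Acc} L. Accardi: Noise and dissipation in quantum theory.
Rev. Math. Phys. 2 (1990), 127--176.

\bibitem{Ch} A. M. Chebotarev: The quantum stochastic differential equation is unitarily
equivalent to a symmetric boundary value problem for the Schr\"odinger equation.
Math. Notes 61 (1997), 510--518; arXiv:funct-an/9706006.

\bibitem{Fr} K. O. Friedrichs: Symmetric positive linear differential equations.
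Comm. Pure Appl. Math. 11 (1958), 333--418.

\bibitem{Go} J. Gough: The Chebotarev--Gregoratti Hamiltonian as singular perturbation of a
nonsemibounded operator. arXiv:0804.2146 (2008).

\bibitem{Gr} M. Gregoratti: The Hamiltonian operator associated with some quantum stochastic
evolutions. Comm. Math. Phys. 222 (2001), 181--200.

\bibitem{Gu} A. Guichardet: \emph{Symmetric Hilbert Spaces and Related Topics}.
Lecture Notes in Math. 261, Springer 1972.

\bibitem{HP} R. L. Hudson, K. R. Parthasarathy: Quantum Ito's formula and stochastic
evolutions. Comm. Math. Phys. 93 (1984), 301--323.

\bibitem{Jo} J.-L. Journ\'e: Structure des cocycles markoviens sur l'espace de Fock.
Probab. Theory Related Fields 75 (1987), 291--316.

\bibitem{Ma} H. Maassen: Quantum Markov processes on Fock space described by integral
kernels. Lecture Notes in Math. 1136, Springer 1985, 361--374.

\bibitem{QG} R. Quezada-Batalla, O. Gonz\'alez-Gaxiola: On the Hamiltonian of a class of
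quantum stochastic processes. Math. Notes 81 (2007), 734--752.

\bibitem{RS} M. Reed, B. Simon: \emph{Methods of Modern Mathematical Physics I: Functional
Analysis}. Academic Press 1980.

\bibitem{vW} W. von Waldenfels: White noise calculus and Hamiltonian of a quantum stochastic
process. arXiv:0806.3636 (2008).

\bibitem{vWb} W. von Waldenfels: \emph{A Measure Theoretical Approach to Quantum Stochastic
Processes}. Lecture Notes in Physics 878, Springer 2014.

\end{thebibliography}
\end{document}
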